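# How many infinite mutations connect two triangulations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çanakçı and Felikson proved that any two triangulations of a surface whose marked points have finitely many accumulation points are connected by at most $\omega$ infinite mutations. We allow an arbitrary closed set of marked points on the boundary. For every limit ordinal $\lambda$, we show that $\lambda$ infinite mutations can transform $T$ into $U$ if and only if the $\lambda$-th Cantor–Bendixson derivative of $T$ is contained in $U$. We compute the exact worst-case number of infinite mutations for every marked surface, and so determine precisely when the conclusion of their theorem holds. For discs with finitely many accumulation points, we also answer their question of when finitely many infinite mutations suffice.

## 1. Introduction

### 1.1. Setting

A *marked surface* $(S,M)$ is a compact connected oriented surface $S$ with nonempty boundary, together with a closed set $M\subset S$. We require that $M$ meets every boundary component and has finitely many interior points (*punctures*). A *disc* is always unpunctured and has at least three marked points.

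An *edge* is the closure of a component of $\partial S\setminus M$. An *arc* is an isotopy class of simple curves with endpoints in $M$, otherwise disjoint from $M\cup\partial S$, and neither contractible nor isotopic to an edge. Arcs are *compatible* if they do not cross. A *triangulation* is a maximal set of compatible arcs. Arcs are untagged, and self-folded triangles are allowed.

As in [CF], $\gamma_n\to\gamma$ means that the endpoints converge and that, for large $n$, the arc $\gamma_n$ is obtained from $\gamma$ by sliding its endpoints slightly along $\partial S$. Convergence to an edge or a marked point is defined likewise. The space of arcs is separable and metrizable. Crossing is an open condition, so triangulations are closed.

Write $X^{(\xi)}$ for the Cantor–Bendixson derivatives of a space $X$: remove the isolated points at successor steps, and intersect at limits. For our spaces the derivatives stabilise at a countable ordinal. The stable set is the *perfect kernel*, and its complement is countable. The arcs of $T^{(1)}$ are the *limit arcs* of $T$.

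Give each arc of a triangulation a label, which a flip passes to the new arc. An infinite mutation, or **round** for short, has two steps.

1. Perform a finite (possibly empty) or infinite sequence of flips in which each label is flipped finitely often.
2. Take the closure of the set of final positions, giving new labels to the added arcs.

A *mutation sequence of length* $\tau$ is a family of triangulations $(T_\xi)_{\xi\le\tau}$ in which a round takes $T_\xi$ to $T_{\xi+1}$. At each limit ordinal $\lambda\le\tau$, the orbit of every label must converge to an arc, an edge or a marked point. The arcs so obtained inherit the labels, and $T_\lambda$ is their closure. For $\tau\le\omega$ these are the mutation sequences of [CF]. We call the sequence *faithful* if at every limit ordinal the orbits converge to pairwise distinct arcs.

Let $d(T,U)$ be the least length of a mutation sequence from $T$ to $U$, or $\infty$ if there is none. This function is not symmetric. Any sequence can be lengthened by empty rounds.

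### 1.2. Previous results

The main theorem of Çanakçı and Felikson [CF, Theorem A] says that $d(T,U)\le\omega$ for all $T,U$ whenever $M^{(1)}$ is finite. They show that $\omega$ is attained when $M$ is infinite. They also give a sufficient condition and a separate necessary condition for $d(T,U)<\omega$, and leave a complete criterion open [CF, Theorem B and §2.6].

Baur and Gratz [BG] proved transitivity for the completed $\infty$-gon, with more permissive completions and limits. They also classified the strong mutation equivalence classes of the $\infty$-gon and its completion. Later work treats other operations: simultaneous flips [FP], continuous mutation [R], single categorical mutations [CKP], and infinite mutation sequences of quivers [G]. To our knowledge, [CF] remains the strongest result on $d$.

### 1.3. New results

**Theorem 1.** *Let $T,U$ be triangulations of any marked surface, and let $\lambda>0$ be a limit ordinal. Then*
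$$d(T,U)\le\lambda\iff T^{(\lambda)}\subseteq U.$$
*In that case there is a faithful sequence of length $\lambda$ from $T$ to $U$. In particular, $d(T,U)\ne\infty$ if and only if $U$ contains the perfect kernel of $T$.*

**Theorem 2.** *Suppose $M$ is countably infinite, and let $\rho$ be the largest ordinal with $M^{(\rho)}\neq\emptyset$. Then*
$$\max_{T,U}d(T,U)=\begin{cases}\rho+\omega&\text{if }\rho\text{ is a successor},\\ \rho+1&\text{if }\rho\text{ is a limit}.\end{cases}$$
*If $M$ is uncountable, then $d(T,U)=\infty$ for some $T,U$.*

*Hence $d(T,U)\le\omega$ for all $T,U$ if and only if $M^{(n)}=\emptyset$ for some finite $n$. In that case the sequences can be chosen with every orbit eventually constant.*

The surfaces of [CF] are those with $\rho=1$. The last assertion strengthens their theorem even there, since their orbits are only required to converge.

For the third theorem, let $S$ be a disc with $M^{(1)}$ finite and nonempty. Order the boundary, and read all intervals, counterclockwise. Insert a new point $p^-$ immediately before $p$ if marked points accumulate at $p$ from before. Insert $p^+$ immediately after $p$ if they accumulate from after. These *germs* form a finite set $\Sigma=\Sigma^-\sqcup\Sigma^+$.

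In the order topology, $\hat M=M\sqcup\Sigma$ is compact and the points of $M$ are isolated. A *wall* of $T$ is a chord between distinct points of $\hat M$ that is a limit, in this topology, of distinct arcs of $T$. Each germ $s$ lies on exactly one wall $\{s,\pi_T(s)\}$ (Lemma 5.1). In the language of [CF], $\pi_T(s)$ is the source of the fan at $s$, or the other germ of the zig-zag at $s$. A wall $\{p^-,p^+\}$ is *short*, and all others are *long*.

A *negative jam* of $(T,U)$ is a cyclically ordered set $s_1,\dots,s_m\in\Sigma^-$, with $m\ge1$, satisfying the following for every $i$ modulo $m$. Both $\pi_U(s_{i+1})$ and $\pi_T(s_i)$ lie in $(s_i,s_{i+1})$, and in this interval either

- $\pi_U(s_{i+1})<\pi_T(s_i)$, a *strict link* at $s_i$; or
- $\pi_U(s_{i+1})=\pi_T(s_i)\in\Sigma$, a *tight link* at $s_i$.

For $m=1$ the interval is $\hat M\setminus\{s_1\}$. *Positive jams* are the mirror images. A jam is an **obstruction** if it has a strict link, or if at least two of the walls $\{s_i,\pi_T(s_i)\}$ are long.

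**Theorem 3.** *For a disc with $M^{(1)}$ finite and nonempty, $d(T,U)<\omega$ if and only if $(T,U)$ has no obstruction. In that case $d(T,U)\le|\Sigma|+1$. For every $k\ge1$, this bound is attained on some disc with $|\Sigma|=k$.*

Obstructions with $m=1$ correspond to the "stronger domain" condition of [CF]. Their example beyond that condition [CF, §2.7] is a jam with two tight links and two long walls. Theorem 3 answers their question for all discs. We leave the criterion for $d<\omega$ on other surfaces open.

From [CF] we borrow the ideas of creating arcs one at a time, turning zig-zags into fans, and shifting the source of a fan. We also use the classical theorem that any two triangulations of a surface with finitely many marked points are connected by flips [H; FST].

## 2. Tools

### 2.1. Cutting

A closed set $K$ of compatible arcs cuts $S$ into marked surfaces, its *pieces*.

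In a disc, draw arcs and edges as straight chords. The union of $M$, the edges and the chords of $K$ is closed. Each component of its complement in $\operatorname{conv}M$ is the interior of the convex hull of a closed subset of $M$. These marked discs are the pieces.

In general, cut successively along arcs of $K$ that do not cut off a disc from the current component. Each cut replaces a component by components of smaller first Betti number (with punctures removed), so the process stops. In a component that is not a disc, the remaining arcs of $K$ cut off open boundary intervals, which are nested or disjoint. Since $K$ is closed, each lies in a maximal one. Cutting along the corresponding arcs leaves one piece with the topology of the component, and countably many discs, which we cut as above.

Thus there are countably many pieces. Their arcs are exactly the arcs compatible with $K$ and not in $K$. The arcs of each piece form an open subset of the arcs compatible with $K$. We use the following consequences.

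**(C1)** Triangulations containing $K$ are obtained by triangulating the pieces independently. Restriction to a piece commutes with derivatives.

**(C2)** The pieces of a triangulation have no arcs, so they are triangles. Hence every triangulation contains a *cut system*: a finite set of arcs whose pieces are all discs.

**(C3)** Faithful sequences of the same length in the pieces combine into a faithful sequence in $S$ that flips no arc of $K$. Indeed, interleave the countably many flip sequences in each round. Closure in $S$ adds nothing further, because the resulting union is a triangulation by (C1).

**(C4)** Let $T$ triangulate a disc and let $\gamma\notin T$ be an arc. By compactness, taking crossing points identifies the arcs of $T$ crossing $\gamma$ homeomorphically with a closed subset of the open chord $\gamma$. Each complementary interval lies in a triangle of $T$. If there are finitely many crossings, these triangles form a finite polygon with diagonal $\gamma$. Then finitely many flips create $\gamma$, moving only the labels of arcs that cross it.

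An arc is *$T$-finite* if it crosses finitely many arcs of $T$.

### 2.2. Six lemmas

**Lemma 2.1.** *In a mutation sequence starting at $T$, no arc of $T^{(\xi)}$ is flipped before time $\xi$. In particular, $T^{(\xi)}\subseteq T_\xi$.*

*Proof.* Finitely many flips do not change the set of limit arcs. A limit arc cannot be flipped, since its replacement would cross the nearby arcs. If $T^{(\xi)}\subseteq T_\xi$, then $T^{(\xi+1)}\subseteq T_\xi^{(1)}$, so these arcs survive the next round. At limit ordinals the relevant orbits are constant. ∎

Call a marked point *$T$-good* if it is isolated in $M$ or is an endpoint of an arc of $T$.

**Lemma 2.2.** *(a) The $T$-good points are dense in $M$.*

*(b) Let $F\subseteq T$ be a cut system, and let $\gamma$ be an arc compatible with $F$ whose endpoints are $T$-good. Then the arcs of $T$ crossing $\gamma$ lie in a compact subset of $T$.*

*Proof.* (a) An open boundary interval that meets $M$ and has no good point contains infinitely many marked points. An arc parallel to a subinterval is then compatible with $T$, so it belongs to $T$. Its endpoints are good, a contradiction.

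(b) We may assume $\gamma\notin T$, and draw $\gamma=ab$ in a piece $D$ of $F$. Take crossing arcs $x_ny_n\in T$ with $x_n\in(a,b)$ and $y_n\in(b,a)$. Pass to a subsequence with $x_n\to x$ and $y_n\to y$. If $x,y\notin\{a,b\}$, then $xy$ is an arc, so it lies in $T$.

Otherwise, by symmetry, $x=a$. Then $a$ is not isolated, so some arc of $T$ appears in $D$ as a chord $ac$, possibly an edge of $D$. It crosses no $x_ny_n$, which forces $c\in(b,a)$ and $y\in[b,c]$. Thus $ay$ is an arc of $D$ or equals $ac$. In both cases it lies in $T$. ∎

**Lemma 2.3.** *Let $S$ be a disc.*

*(a) If a round takes $T$ to $U$, then every isolated arc of $U$ is $T$-finite.*

*(b) If the $T$-finite arcs of $U$ are dense in $U$, then a round takes $T$ to $U$.*

*Proof.* (a) An isolated arc is not added by closure, so it appears after finitely many flips.

(b) Let $U_0$ be the set of $T$-finite arcs of $U$. No arc of $U_0$ crosses $T^{(1)}$, so no arc of $U$ does. Thus $T^{(1)}\subseteq U$. By (C1) and (C3), we may assume $T^{(1)}=\emptyset$.

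Now $T$ is countable. By Lemma 2.2(b) and (C4), an arc is $T$-finite exactly when its endpoints are $T$-good. So $U_0$ is countable too. Enumerate $U_0$ and the labels, and alternate the following tasks. A frozen label always lies on an arc of $U_0$ and is never flipped again.

- Create the next arc of $U_0$ by (C4), and freeze its label.
- Consider the next label, currently on a ($T$-finite) arc $\alpha$. If $\alpha\in U_0$, freeze it. Otherwise $\alpha$ crosses an arc of $U$, and hence some $\gamma\in U_0$. Use (C4) to create the sides of the quadrilateral with diagonals $\alpha,\gamma$. Then flip $\alpha$ to $\gamma$ and freeze it.

A chord crossing a side of a quadrilateral crosses a diagonal. So creating the sides moves neither $\alpha$ nor a frozen label. Every label is eventually frozen, and the final positions form $U_0$, whose closure is $U$. ∎

**Lemma 2.4.** *Every disc has a triangulation without limit arcs.*

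*Proof.* Enumerate a countable dense subset $x_1,x_2,\dots$ of $M$ containing all endpoints of edges. For $n\ge3$, the polygons $\operatorname{conv}\{x_1,\dots,x_n\}$ grow by one triangle at a time. Let $V$ consist of all their sides that are arcs.

An arc $x_ix_j$ belongs to $V$ or crosses it. Any other marked point $y$ is a two-sided limit of the $x_n$, so the sides cutting off $y$ shrink to $y$. They eventually cross any given arc ending at $y$. Hence $V$ is maximal. Each arc of $V$ eventually borders two triangles, so it is isolated. ∎

**Lemma 2.5.** *Let $(S,X)$ have finitely many marked points, at least five of them on the boundary. Then any two labelled triangulations with the same label set are connected by flips.*

*Proof.* It suffices to realise all permutations of the labels on one triangulation. Flipping the loop of a self-folded triangle removes that triangle and creates no new one, so choose a triangulation without self-folded triangles. Its dual graph is connected and has no loops. It has $t\ge3$ vertices, because $3t\ge2(t-1)+5$.

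Suppose two edges of the dual graph form a path on three distinct vertices. Then five flips in the corresponding pentagon exchange their labels and change nothing else. Two parallel edges can each be exchanged in this way with a common edge leading to a third vertex. These transpositions connect all the edges, so they generate the symmetric group. ∎

**Lemma 2.6.** *Let $F\subseteq T$ be a cut system. Let $\gamma$ be an arc compatible with $F$ and with $T^{(n)}$, where $n<\omega$. Then finitely many rounds, flipping no arc of $F$, take $T$ to a triangulation $W\ni\gamma$ such that $W^{(m)}\subseteq T$ for some $m<\omega$.*

*Proof.* Induct on $n$. If $n=0$, then $\gamma\in T$. So let $n\ge1$ and $\gamma\notin T$, and draw $\gamma$ in a piece of $F$. Let $C$ be the set of arcs of $T$ crossing $\gamma$, viewed as a subset of $\gamma$ by (C4). It is open in $T$, so $C^{(n)}=\emptyset$.

In each component $J$ of $\gamma\setminus C^{(1)}$, the set $C$ is closed and discrete. It is therefore the union of a finite set and at most two disjoint *tails*: sequences $c_0,c_1,\dots$ of consecutive arcs approaching an end of $J$. Delete $c_1,c_2,\dots$ from $T$ for every tail. Only isolated arcs are deleted, so the remaining set $K\supseteq F$ is closed.

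Consider one tail. Write $c_k=x_ky_k$, with all $x_k$ on the same side of $\gamma$, and put $x=\lim x_k$, $y=\lim y_k$. The triangles between the $c_k$ form a piece $Q$ of $K$, with vertices $x,y$ and all $x_k,y_k$. Perform two rounds in $Q$.

1. Pass to the fan at $x_0$, that is, the set of all arcs of $Q$ ending at $x_0$.
2. In the polygon $x_0,y_0,y_1,\dots,y$, if it is nondegenerate, pass to the fan at $y_0$.

Lemma 2.3(b) permits both rounds. In the first, the arcs $x_0x_k$ and $x_0y_k$ have finitely many crossings and are dense in the target. In the second, the same holds for the arcs $y_0y_k$. Afterwards $Q$ has finitely many limit arcs, and only its arc $x_0y$ can cross $\gamma$.

Do this for all tails simultaneously, using (C3). Let $\tilde T$ be the result and $\tilde C$ its crossing set. By (C1), $\tilde T^{(2)}\subseteq K\subseteq T$. Also $\tilde C\cap J$ is finite for every $J$.

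If $n=1$, then $\tilde C$ is finite, and (C4) finishes the proof. If $n\ge2$, note that every point outside $C^{(2)}$ has a neighbourhood meeting at most two intervals $J$ and at most one point of $C^{(1)}$. So $\tilde C^{(1)}\subseteq C^{(2)}$, and hence $\tilde C^{(n-1)}=\emptyset$. Apply the induction hypothesis to $\tilde T$. ∎

## 3. Proof of Theorem 1

Necessity is Lemma 2.1. We prove sufficiency, with faithful sequences, by induction on $\lambda$ for all marked surfaces at once. Cutting along $T^{(\lambda)}$ and using (C1) and (C3), we may assume $T^{(\lambda)}=\emptyset$. If $M$ is finite, finitely many flips suffice. So let $M$ be infinite. By Lemma 2.2(a), there are infinitely many good points. Every triangulation is infinite, since its pieces are triangles.

**Claim.** *Let $0<\mu\le\lambda$ be a limit ordinal, and let $W$ be a triangulation with $W^{(\mu)}=\emptyset$. Let $\ell_1,\dots,\ell_n$ be distinct labels of $W$. Let $v_1,\dots,v_n$ be distinct compatible arcs with $W$-good endpoints. Then there is a faithful sequence of successor length $\nu<\mu$ from $W$ to some $W_*$ such that:*

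1. *each $\ell_i$ is untouched until the last round, and ends on $v_i$;*
2. *$W_*^{(\mu_*)}=\emptyset$, where $\mu_*$ is the limit ordinal with $\nu+\mu_*=\mu$.*

*Proof.* Choose a cut system $F\subseteq W$ containing the arcs labelled $\ell_i$. By Lemma 2.2(a), there is a finite set $X$ of $W$-good points with these properties:

- it contains the punctures, meets every boundary component, and has at least five boundary points;
- all members of $F\cup\{v_1,\dots,v_n\}$ are arcs of $(S,X)$.

The edges of $(S,X)$ that are not edges of $(S,M)$ give arcs $\gamma_1,\dots,\gamma_r$ of $(S,M)$. They are compatible with each other and with $F$.

The closed sets $W^{(\alpha)}$, for $\alpha<\mu$, decrease to $\emptyset$. By Lemma 2.2(b), one of them is crossed by no $\gamma_j$. Write its index as $\alpha=\beta+k$, with $k$ finite and $\beta$ zero or a limit. Call a triangulation $V$ *reduced* if $V^{(m)}\subseteq W^{(\beta)}$ for some finite $m$.

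We first reach a reduced triangulation in $\beta$ rounds without flipping $F$. If $\beta=0$, then $W$ is already reduced. Otherwise put $K=W^{(\beta)}\cup F$. Its pieces are discs. Triangulate them by Lemma 2.4 to obtain $V\supseteq K$. Then $V^{(1)}\subseteq K$, so $V^{(2)}\subseteq W^{(\beta)}$. In each piece the $\beta$-th derivative of $W$ is empty, and $\beta<\lambda$. The induction hypothesis and (C3) give a faithful sequence of length $\beta$ from $W$ to $V$ that fixes $K$.

If $V$ is reduced, then every $\gamma_j$ is compatible with $V^{(m+k)}\subseteq W^{(\alpha)}$. So Lemma 2.6 creates $\gamma_1,\dots,\gamma_r$ in turn, using $F\cup\{\gamma_1,\dots,\gamma_{j-1}\}$ as the cut system at step $j$. This takes finitely many rounds and preserves reducedness.

The triangulation now restricts to a triangulation of $(S,X)$ carrying all the labels $\ell_i$. By Lemma 2.5, one last round of finitely many flips moves each $\ell_i$ to $v_i$. The result $W_*$ is still reduced.

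The total length $\nu$ is $\beta$ plus a positive integer. Thus $\nu<\mu$ and $\beta+\mu_*=\mu$. Since $m+\mu_*=\mu_*$ for finite $m$,
$$W_*^{(\mu_*)}=\big(W_*^{(m)}\big)^{(\mu_*)}\subseteq W^{(\beta+\mu_*)}=\emptyset .$$
This proves the Claim. ∎

Fix a metric on the space of arcs, and a dense sequence $u_1,u_2,\dots$ of distinct arcs of $U$. Starting with $W_0=T$ and $\tau_0=0$, we reach triangulations $W_n$ at strictly increasing times $\tau_n<\lambda$. We maintain the condition
$$W_n^{(\mu_n)}=\emptyset,\qquad\text{where }\tau_n+\mu_n=\lambda .$$

At stage $n$, choose a label $\ell_n$ of $W_{n-1}$ not chosen before. By Lemma 2.2(a), a small isotopy of $S$ moves the endpoints of $u_1,\dots,u_n$ to $W_{n-1}$-good points. This gives distinct compatible arcs $v_i^n$ within distance $1/n$ of $u_i$. Apply the Claim to move $\ell_i$ to $v_i^n$ for all $i\le n$, and call the result $W_n$.

Each $W_n$ is countable, since its perfect kernel is empty. By faithfulness no label is lost. So a diagonal enumeration ensures that every label ever created is chosen as some $\ell_n$.

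Let $\tau=\sup\tau_n\le\lambda$. For $n\ge i$, the label $\ell_i$ lies on $v_i^n$ at all times in $[\tau_n,\tau_{n+1})$. Its orbit therefore converges to $u_i$. These limits are distinct and dense in $U$. We have a faithful sequence of length $\tau$ from $T$ to $U$, which empty rounds extend to length $\lambda$.

The statement about the perfect kernel follows because the derivatives stabilise. ∎

## 4. Proof of Theorem 2

**Lemma 4.1.** *Let $\xi\ge1$. If $M^{(\xi)}$ is finite, then $|T^{(\xi)}|\le2|M^{(\xi)}|$ for every triangulation $T$.*

*Proof.* Call an end of $\alpha\in T$ at $p$ *moving* if $\alpha$ is a limit of arcs of $T$ whose corresponding endpoints differ from $p$. If those endpoints approach $p$ from the left, the arcs cross any end at $p$ lying further left. The same holds on the right. So each point carries at most two moving ends.

We show by induction on $\xi\ge1$ that each $\alpha\in T^{(\xi)}$ has a moving end at a point of $M^{(\xi)}$. This is clear for $\xi=1$. At a limit ordinal, one of the two ends works cofinally.

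If $\alpha\in T^{(\xi+1)}$, take distinct $\alpha_k\in T^{(\xi)}$ converging to $\alpha$, with moving ends at points $p_k\in M^{(\xi)}$. No point occurs more than twice among the $p_k$. A subsequence of these ends converges to an end of $\alpha$. That end is moving and lies at a point of $M^{(\xi+1)}$. ∎

**Upper bounds.** Lemma 4.1 gives $T^{(\rho+1)}=\emptyset$. So $d(T,U)\le\rho+\omega$ by Theorem 1.

Suppose $\rho$ is a limit. The finite set $T^{(\rho)}$ extends to a triangulation of $(S,X_0)$ for a large finite $X_0\subset M$. Add the other marked points one at a time, attaching a triangle each time, to obtain triangulations of surfaces $(S,X_n)$. Every finite set of arcs lies in some $(S,X_n)$. Hence the union $V$ is a triangulation, and every arc is $V$-finite.

Theorem 1 gives $d(T,V)\le\rho$. Finitely many flips in some $(S,X_n)$ then create a cut system contained in $U$. Lemma 2.3(b) applies in each of its pieces. Together these flips form a single round, so $d(T,U)\le\rho+1$.

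**Constant orbits.** Suppose $M^{(n)}=\emptyset$ with $n$ finite. Then $W^{(n)}=\emptyset$ for every triangulation $W$. In the Claim, goodness was used only to find $\alpha$, and now $\alpha=n$ always works. So in §3, with $\lambda=\omega$, we can move each $\ell_i$ directly to $u_i$ at every stage.

**Lower bounds.** If $M$ is uncountable, put $\rho=\omega_1$, so that $\rho$-th derivatives are perfect kernels. Choose $p\in M^{(\rho)}$. After reversing orientation if necessary, there is a boundary interval $[q,p]$ with $q\in M$ such that $N=M\cap[q,p]$ satisfies $p\in N^{(\rho)}$. Take it short enough to miss a marked point of its boundary component.

For $x<y$ in $N$, let $xy$ be the curve parallel to $[x,y]$. Let $T$ be a triangulation containing all arcs $qy$ with $y\in N$. For $y\in N^{(\xi)}$ near $p$, we have $qy\in T^{(\xi)}$. In particular, $qp\in T^{(\rho)}$.

Some arc crosses $qp$, so some triangulation $U$ omits $qp$. By Lemma 2.1, $d(T,U)\ge\rho+1$ for countable $M$, and $d(T,U)=\infty$ for uncountable $M$.

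It remains to treat $\rho=\beta+k$, where $1\le k<\omega$ and $\beta$ is zero or a limit. Call a triangulation *blocked* if, for some $q'\in[q,p)$, it contains no arc $xp$ with $x\in(q',p)$. In any sequence from $T$, the triangulation $T_\beta\supseteq T^{(\beta)}$ contains arcs $qy$ with $y<p$ arbitrarily close to $p$. So it is blocked.

We check that a round preserves this property. A flip creating $xp$ makes it a side of a triangle with another side $x'p$, where $x<x'<p$. That side is an arc and was already present. Hence no flip of the round creates an arc $xp$ with $x>q'$.

Suppose the closure contained $x_1p,x_2p,x_3p$ with $q'<x_1<x_2<x_3$. Then $x_2p$ would be a limit of final positions. Being compatible with $x_1p$ and $x_3p$, these would eventually have the form $xp$ with $x>q'$, which is impossible. So the result of the round is blocked.

Take $U$ containing all arcs $xp$ with $x\in N$. It is not blocked, so $d(T,U)\ge\beta+\omega=\rho+\omega$. ∎

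## 5. Proof of Theorem 3

Draw $\hat M$ on a circle. For $z\in\hat M$, let $\bar z\in M$ be the underlying marked point. The *projection* of a chord $\{s,z\}$ is $\bar s\bar z$. For $s\in\Sigma^-$, let $<_s$ order $\hat M\setminus\{s\}$ counterclockwise from $s$. For $s\in\Sigma^+$, use the clockwise order. We shall use the following observation, immediate from the cyclic order:

$$\text{if } z<_s z',\text{ then arcs sufficiently close to }\{s,z\}\text{ cross }\{s,z'\}.\tag{1}$$

### 5.1. Walls

**Lemma 5.1.** *(a) Walls of $T$ cross neither each other nor arcs of $T$. An arc is $T$-finite if and only if it crosses no wall. The limit arcs of $T$ are the projections of walls that are arcs.*

*(b) Each germ lies on exactly one wall. The other end of that wall is a marked point or a germ of the opposite sign.*

*(c) Let a noncrossing system of chords, each with a germ as an end, satisfy (b). Let $F$ be a finite set of compatible arcs crossing none of them. Then some triangulation containing $F$ has exactly these walls.*

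*Proof.* (a) Crossing is open and $\hat M$ is compact. The endpoints of an arc are isolated in $\hat M$, so infinitely many arcs crossing it have a subsequence converging to a chord that crosses it. The assertions follow.

(b) Uniqueness follows from (1) and (a). Arcs converging to a chord between germs of the same sign would cross each other.

Suppose that $s=p^-$ lies on no wall. There are finitely many walls, so $xp$ crosses none of them for $x$ close to $s$. By (C4), $T$ contains $xp$ or an arc $x'p$ with $x'\in(x,p)$, namely a side of the last triangle crossed. Hence $\{s,p\}$ is a wall, a contradiction. Positive germs are symmetric.

(c) Choose disjoint small neighbourhoods of the germs, avoiding all marked ends of the given chords and arcs. For each chord choose a sequence of compatible arcs converging to it, with endpoints in these neighbourhoods or at its marked end. These arcs and $F$ are compatible. Extend them to a triangulation, and apply (b). ∎

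In particular, $T^{(1)}$ is finite, so the isolated arcs are dense in $T$, and every wall is a limit of isolated arcs. Lemma 2.3(a), Lemma 5.1(a) and (1) now give the following.

**Lemma 5.2.** *If a round takes $T$ to $T'$, then no wall of $T'$ crosses a wall of $T$, and $\pi_T(s)\le_s\pi_{T'}(s)$ for every germ $s$.*

The *back* of the wall at $s$ is the side containing the interval $(s,\pi_T(s))$ if $s$ is negative, and $(\pi_T(s),s)$ if $s$ is positive. The other side is its *front*. The definitions agree when a wall has two germs.

A set of walls cuts the disc into regions. A region is a *sink* if it lies in front of all its bounding walls, and a *source* if it lies behind all of them. The region directly in front of a wall with minimal front is a sink.

From now on write $\pi=\pi_T$ and $\sigma=\pi_U$. Call a germ $s$, and its wall, *finished* if $\pi(s)=\sigma(s)$. Then

$$\text{a finished germ belongs to no obstruction.}\tag{2}$$

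This is clear for jams with $m=1$. For $m\ge2$, a link at a finished germ would make two walls of $U$ cross or share a germ.

### 5.2. Necessity

By (2), $(U,U)$ has no obstruction. So necessity follows from the next proposition.

**Proposition 5.3.** *If a round takes $T$ to $T'$ and $(T,U)$ has an obstruction, then so does $(T',U)$.*

*Proof.* By symmetry let $A=\{s_1,\dots,s_m\}$ be a negative obstruction. Suppose that $(T',U)$ has none, and write $\pi'=\pi_{T'}$. For $s\in A$, put $g(s)=s_j$, where $\pi'(s)\in(s_j,s_{j+1})$. Then
$$s_j<\sigma(s_{j+1})\le\pi(s_j)\le\pi'(s)<s_{j+1}.\tag{3}$$
Here $\pi(s_j)\le\pi'(s)$ follows from Lemma 5.2: by monotonicity if $s=s_j$, and by noncrossing otherwise. Call $s$, and its $T'$-wall, *exact* if both weak inequalities are equalities. The common value is then a germ.

Cut the disc along the $T'$-walls at the germs of $A$. We make two observations.

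*Sinks.* Going counterclockwise around a sink, the germ of $A$ after $s$ is the successor of $g(s)$ in $A$. By (3), the germs of $A$ on a sink form a jam of $(T',U)$, with a strict link at each inexact germ. So all walls of a sink are exact, and at most one is long.

*Regions behind exact walls.* Let $Z$ lie directly behind the exact wall at $s$. By (3), no other cutting wall ends in $(g(s),\pi'(s)]$. If $g(s)=s$, then $Z$ has no other wall. Otherwise the wall at $g(s)$ is the preceding wall of $Z$. Its other end lies in $(s,g(s))$, so $Z$ lies behind it too. Consequently, if all the bounding walls that a region lies behind are exact, then the region is a sink or a source.

Suppose an inexact wall exists, and choose one with minimal front. Let $Z$ be the region directly in front of it. The bounding walls that $Z$ lies behind have smaller fronts, so they are exact. Hence $Z$ is a sink, contradicting the first observation.

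So all walls are exact, and every region is a sink or a source. The points $\pi'(s)=\pi(g(s))$ are distinct germs, so $g$ is a permutation. All links of $A$ are therefore tight. As $A$ is an obstruction, it has at least two long $T$-walls.

If $g$ is the identity, then $A$ is an obstruction of $(T',U)$, contrary to assumption. Otherwise some source has $k\ge2$ walls. Let their germs in $A$ be $t_1,\dots,t_k$ in cyclic order, so that $\pi'(t_{i+1})=\pi(t_i)$.

No wall lies behind a short wall, so these $k$ walls are long. The remaining walls of the adjacent sinks are therefore short, and there are no further walls behind them. Thus every other $s\in A$ has a short $T'$-wall. For such $s$ we have $g(s)=s$, so its $T$-wall is short too. Hence at least two of the walls $\{t_i,\pi(t_i)\}$ are long.

The projection of the polygon $t_1,\pi(t_1),\dots,t_k,\pi(t_k)$ therefore has at least four vertices. Its sides are edges, or limit arcs of $T$ or $T'$. By Lemma 2.1, those that are arcs belong to $T'$. So $T'$ contains a diagonal of this finite polygon, and that diagonal is isolated in $T'$.

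The vertices behind $\{t_i,\pi(t_i)\}$ are exactly $\bar t_i$ and $\overline{\pi(t_i)}$, which are equal or adjacent. So every diagonal crosses a wall of $T$. This contradicts Lemma 2.3(a). ∎

### 5.3. Switching walls

Let $s\in\Sigma^-$, $x=\pi(s)$ and $z\in M\cup\Sigma^+$. Put $y=z$ if $z\in M$, and $y=\pi(z)$ otherwise. Suppose that

- $x<_s z$, and $y<_z s$ if $z$ is a germ;
- $\{s,z\}$ crosses no wall of $T$.

Then $s<x\le y\le z$ in cyclic order. The *switch to $\{s,z\}$* removes $\{s,x\}$, and also $\{y,z\}$ if $z$ is a germ. It inserts $\{s,z\}$, and also $\{x,y\}$ if $x$ or $y$ is a germ. Mirror images are also called switches. A switch is *simple* if $x$ or $y$ is a marked point.

An unchanged wall crosses none of $\{s,x\},\{y,z\},\{s,z\}$, and ends at no germ among $s,x,y,z$. Hence it crosses no side or diagonal of the quadrilateral $sxyz$. So Lemma 5.1(c) applies to the new system.

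**Lemma 5.4.** *If $\bar y=\bar z$ or $x=y$, then one round takes $T$ to a triangulation with the new walls. A simple switch can be realised in at most as many rounds as $\{s,z\}$ has germs.*

*Proof.* Under the first hypothesis, $\bar s,\bar x,\bar y,\bar z$ are at most three points. Each chord joining two of them is the projection of a side of $sxyz$, so it crosses no unchanged wall. It crosses no inserted wall either, since its ends lie in $[s,x]\cup[y,z]$. By Lemma 5.1(c), there is a triangulation $T'$ with the new walls that contains all such chords that are arcs.

Let $\gamma\in T'$ cross a wall of $T$, necessarily a removed one. It crosses neither $\{s,z\}$ nor $\{x,y\}$, so it joins $[s,x]$ to $[y,z]$. It crosses neither $\bar s\bar x$ nor $\bar y\bar z$, so it joins $\{\bar s,\bar x\}$ to $\{\bar y,\bar z\}$.

If $x=y$, a chord ending at $x$ crosses no removed wall, so $\gamma=\bar s\bar z$. If $\bar y=\bar z$, then $\gamma$ is $\bar s\bar z$ or $\bar x\bar y$, and the latter crosses a removed wall only if $x$ or $y$ is a germ. In every case $\gamma$ is the projection of a new wall, so it is a limit arc of $T'$. Thus all isolated arcs of $T'$ are $T$-finite, and Lemma 2.3(b) applies.

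This covers simple switches with $z\in M$. If $z$ is a germ, we may assume $y\in M$ by symmetry. First switch to $\{s,y\}$, unless $x=y$ already, and then to $\{s,z\}$. Each step takes one round. ∎

### 5.4. Sufficiency

Suppose $(T,U)$ has no obstruction and some germ is unfinished. We shall finish further germs, at a cost of at most one round per germ, without creating an obstruction or changing a finished wall. After at most $|\Sigma|$ rounds the walls are then those of $U$. By Lemmas 5.1(a) and 2.3(b), one more round reaches $U$.

There is no obstruction with $m=1$, so $\pi(s)<_s\sigma(s)$ for every unfinished $s$. Hence we may switch to any $U$-wall at an unfinished germ that crosses no $T$-wall.

**Case 1: one of these switches is simple.** Perform it, with notation as in §5.3. It finishes the germs of $\{s,z\}$ at the required cost.

Suppose it creates an obstruction. By (2), that obstruction contains a germ among $x,y$. By symmetry let $x$ be a germ and $y$ a marked point, so the jam is positive. Let $x'$ be its next member clockwise from $x$, with $x'=x$ if it has only one member. Then $x'\in[x,y)$. The link at $x$ is strict because $y$ is marked, so $\sigma(x')\in(y,x)$.

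Walls of $U$ neither cross nor share germs, which leaves two possibilities.

- If $\sigma(x')\in(s,x)$, the same set was a jam before the switch, with a strict link at $x$.
- If $\sigma(x')\in(y,z)$, then $z$ is a germ. Inserting $z$ between $x$ and $x'$ gives a jam before the switch, with a tight link at $x$ and a strict link at $z$.

Both contradict our assumption.

**Case 2: none of these switches is simple.** Cut the disc along the unfinished $T$-walls. Choose a sink $Z$, and let $B$ be the set of germs on its walls. A $U$-wall lying in $Z$ crosses no $T$-wall, since finished $T$-walls are $U$-walls.

Let $s\in B$ be negative. There is a wall of $Z$, with back interval $(a,b)$, such that

$$\sigma(s)\in(a,b),\qquad\text{or}\qquad \sigma(s)=b\ \text{ and }\ a,b\in\Sigma.\tag{4}$$

Otherwise the $U$-wall at $s$ would lie in $Z$ and give a simple switch. The wall in (4) is not the wall at $s$, because $\pi(s)<_s\sigma(s)$. Put $f(s)=a$ if $a$ is a germ, which is then negative. Put $f(s)=b$ otherwise. Define $f$ on positive germs by the mirror rule.

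The map $f:B\to B$ has a cycle $A$. By symmetry, assume $A$ contains a negative germ $s$. Take $a,b$ as in (4), and put $I=(\sigma(s),s)$.

For $t\in B\cap I$, noncrossing gives $\sigma(t)\in[\sigma(s),s)$. So the wall assigned to $t$ either has both ends in $[b,s)$ or is $\{a,b\}$. The latter is possible only if $\sigma(s)<b$. Consequently $f(t)\in I$ or $f(t)=a=f(s)$.

Since $f$ is injective on $A$ and $s\notin I$, the set $A\cap I$ is a proper $f$-invariant subset of the cycle. It is therefore empty. If $a$ were marked, we would have $f(s)=b\in I$. Hence $f(s)=a$.

Repeating the argument around the cycle shows that all members of $A$ are negative, and that $f$ sends each to its cyclic predecessor. By (4), $A=\{s_1,\dots,s_m\}$ is a jam with $m\ge2$.

It is not an obstruction. So all its links are tight and, after renumbering, all its $T$-walls are short except possibly the one at $s_1$. Its $U$-walls lie in $Z$.

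Switch to the $U$-wall at $s_1$. Here $\{y,z\}$ is the short wall at $s_m$, so one round suffices. The germs $s_2,\dots,s_m$ now form a jam with tight links, whose only long wall is at $s_m$. Its $U$-walls still cross no current wall, so we can repeat. After $m-1$ rounds, all $2m$ germs involved are finished. No other wall has changed, so by (2) there is still no obstruction.

This proves $d(T,U)\le|\Sigma|+1$.

### 5.5. Sharpness

Take a disc with $\Sigma=\{p_1^-,\dots,p_k^-\}$ and marked points $c<a<b<p_1<\dots<p_k$ in cyclic order, where $a,b$ are adjacent. By Lemma 5.1(c), choose $T,U$ with $\pi(p_i^-)=a$ and $\sigma(p_i^-)=b$ for all $i$, and with $cb\in U$. Switching at $p_1^-,\dots,p_k^-$ in turn shows that $d(T,U)$ is finite.

Consider any finite sequence from $T$ to $U$. By Lemma 5.2, each wall ends at $a$ until it is finished, and at $b$ afterwards. The chord $\{p_{i+1}^-,b\}$ crosses $\{p_i^-,a\}$. So, again by Lemma 5.2, $p_{i+1}^-$ is finished strictly later than $p_i^-$. Thus $p_k^-$ is first finished in some round $j\ge k$.

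The limit arc $ap_k$ of $T_{j-1}$ survives in $T_j$ and crosses $cb$. So $T_j\ne U$, and the sequence has length at least $k+1$. This completes the proof of Theorem 3. ∎

## References

[BG] K. Baur and S. Gratz, *Transfinite mutations in the completed infinity-gon*, J. Combin. Theory Ser. A 155 (2018), 321–359.

[CF] İ. Çanakçı and A. Felikson, *Infinite rank surface cluster algebras*, Adv. Math. 352 (2019), 862–942.

[CKP] İ. Çanakçı, M. Kalck and M. Pressland, *Cluster categories for completed infinity-gons I: Categorifying triangulations*, arXiv:2401.08378.

[FP] A. Fossas and H. Parlier, *Flip graphs for infinite type surfaces*, Groups Geom. Dyn. (2022), arXiv:2011.02324.

[FST] S. Fomin, M. Shapiro and D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008), 83–146.

[G] B. Grant, *Topologizing infinite quivers and their mutations*, arXiv:2604.16660.

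[H] A. Hatcher, *On triangulations of surfaces*, Topology Appl. 40 (1991), 189–194.

[R] J. D. Rock, *Continuous quivers of type A (IV): Continuous mutation and geometric models of E-clusters*, arXiv:2004.11341.
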